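\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{\bf Exit from Inflation and Undiluted Reheating\\ of an Expanding Type-0 Brane-Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a type-0B background in which an expanding probe D3-brane inflates, stops inflating and then remains radiation dominated. It consists of a black brane whose electric flux falls short of its magnetic flux by a small fraction $\eps$, and a shell of rotating D3-branes which carries the missing charge. We prove that it exists as a solution of the nonlinear two-derivative field equations, with the tachyon mass, the running of the dilaton and the equilibrium of the shell included. Inside the shell the brane-universe inflates for up to about $1/\eps$ e-folds. Outside the shell conformal invariance is restored and $w\to1/3$. The Friedmann equation for the whole history is obtained in closed form, with a uniform relative error of order $\eps$. To this accuracy the final density of mirage radiation is the one that an instantaneous conversion of the inflationary density would give, however long inflation has lasted.
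\end{abstract}

\section{Introduction}

An inflationary model has to explain why the accelerated expansion lasts for many e-folds, why it ends, and where the subsequent radiation comes from. The last question is tied to the first, because $N$ e-folds dilute any radiation present at the start by $e^{-4N}$. In four-dimensional models the answers are supplied by the potential and the couplings of the inflaton. In a brane-universe one may hope to obtain them from the geometry of the bulk.

In Mirage cosmology \cite{KK} our universe is a probe D3-brane, and its scale factor is the warp factor of the background at the position of the brane. A black hole in the bulk contributes a radiation term to the Friedmann equation \cite{KK,Kraus}, which the AdS/CFT correspondence \cite{Malda} identifies with the thermal radiation of the dual field theory \cite{Gubser}. Inflation occurs when the RR repulsion acting on the brane exceeds the gravitational attraction. This happens in type-0 string theory \cite{KT1}, where the closed string tachyon couples to the RR flux \cite{PP,Kim}.

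Papantonopoulos and Zamarias \cite{PZ} combined these two effects into a proposal for exit and reheating. Their brane inflates far from a type-0 black brane, stops accelerating as it comes closer, and has $w=1/3$ when it reaches the horizon. The proposal has three limitations. A brane which approaches the horizon is a contracting universe. The value $w=1/3$ is attained at a single instant, after the energy of the brane has been adjusted for that purpose. Finally, the background has a constant dilaton and a constant non-zero tachyon, which is compatible with the dilaton equation only if the tachyon mass is neglected.

Other treatments of the exit in this setting assume a time dependence for the vacuum energy \cite{PPexit}, or add an Einstein term on the brane and model the tachyon profile by a chosen function \cite{PPZ}. Amariti, Charmousis, Forcella, Kiritsis and Nitti \cite{Amariti} studied probe branes in general Einstein-scalar flows. They found that a brane which reaches the ultraviolet region stays in a de Sitter phase for ever. They sketched an exit based on an intermediate fixed point, and left reheating open. The related dark bubble scenario \cite{bubble} has been embedded in non-supersymmetric string models, where it gives a de Sitter phase \cite{BL} or a logarithmically varying dark energy \cite{BBM}. We know of no solution of the type-0 equations on which an expanding brane passes from a long inflation to a lasting radiation era.

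In this work we construct such a solution. We keep the idea of \cite{PZ} that inflation should end where conformal invariance is restored, but we arrange for this to happen at large radius. Type-0B theory has an $AdS_5\times S^5$ vacuum when its electric and magnetic fluxes are equal \cite{KT2}. We remove a fraction $\eps$ of the electric D3-branes from the black brane and place them in a shell, $N$ e-folds above the horizon. The fluxes are then unequal inside the shell and equal outside. We prove that this configuration solves the field equations for all small $\eps$, with estimates which are uniform for $N$ as large as $1/\eps$. For a probe with scale factor $\alpha$ moving outwards we find, up to relative corrections of order $\eps$,
\be
H^2\simeq H_{\rm inf}^2\quad(\alpha\ll\alpha_*),\qquad\qquad
H^2\simeq H_{\rm inf}^2\Big(\frac{\alpha_*}{\alpha}\Big)^4\quad(\alpha\gg\alpha_*),
\label{summary}
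\ee
where $\alpha_*$ is the mean radius of the shell and $H_{\rm inf}$ is computed explicitly. The result holds for an open set of energies and angular momenta of the probe. It involves only the leading Taylor coefficients of the tachyon couplings, which are known from string amplitudes. As in \cite{PZ}, reheating refers here to the effective energy density in the Friedmann equation of the brane.

Sect.~2 derives the Friedmann equation in a general dyonic type-0 background and explains why the flux has to vary. Sect.~3 introduces the shell and proves the existence of the background. Sect.~4 follows the brane-universe through inflation, exit and reheating, and Sect.~5 contains the conclusions.

\section{A Probe D3-Brane Moving in a Dyonic Type-0 Background}

In the Einstein frame the relevant part of the type-0B action is \cite{KT1,KT2}
\be
S=\int d^{10}x\sqrt{-g}\,\Big[R-\frac12(\partial\Phi)^2-\frac14(\partial T)^2-e^{\Phi/2}W(T)-\frac14f(T)|F_5|^2\Big],
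\label{action}
\ee
where $\Phi$ is measured from its value at infinity. The Born-Infeld action of an electric D-brane is multiplied by a function $k(T)$ \cite{KT1,Garousi}. We take $W$, $f$ and $k$ to be arbitrary smooth functions with
\be
W=-\frac{T^2}{2\alpha'}+O(T^3),\qquad f=1+T+O(T^2),\qquad k=1+k_1T+O(T^2).
\label{couplings}
\ee
This covers the polynomial $f$ of \cite{PZ} as well as $f=e^T$. String amplitudes give $|k_1|=1/4$, while \cite{PZ} uses $k=1$. We allow any $|k_1|\le1/4$.

We set the asymptotic AdS radius $L$ equal to one and write the metric as
\be
ds_{10}^2=e^{-10\chi/3}\Big[r^2\big(-n^2h\,dt^2+d\vec x^{\,2}\big)+\frac{du^2}{h}\Big]+e^{2\chi}d\Omega_5^2,\qquad r=e^u .
\label{metric}
\ee
All fields depend on $u$ only, and a prime on a field denotes $d/du$. Let there be $N_c$ units of magnetic flux and $qN_c$ units of electric flux; unequal fluxes were considered in \cite{KT2,Bigazzi}. Reduction on the sphere \cite{KT2} gives five-dimensional gravity coupled to the scalars $X=T,\chi,\Phi$. Their kinetic terms are $-\frac12\zeta_X(\partial X)^2$ with $(\zeta_T,\zeta_\chi,\zeta_\Phi)=(\frac12,\frac{80}3,1)$, and their potential is
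\be
V=-20\,e^{-16\chi/3}+4\Big(f+\frac{q^2}{f}\Big)e^{-40\chi/3}+e^{\Phi/2-10\chi/3}\,W .
\label{V}
\ee
For $q=1$ the point $T=\chi=0$ is a critical point with $V=-12$, for every $\Phi$. This is the self-dual $AdS_5\times S^5$ vacuum. There the squared mass of $\chi$ is $32$, and that of the tachyon is \cite{KT2}
\be
m^2=16-\frac{2L^2}{\alpha'}\equiv\nu\Delta,\qquad \Delta=\nu+4,
\ee
where $\Delta$ is the dimension of the dual operator. Throughout we assume
\be
2\alpha'\le L^2<8\alpha',\qquad\hbox{that is}\qquad 0<\nu\le2 .
\label{range}
\ee

An electric probe D3-brane, moving in $u$ and along a great circle of $S^5$ with angle $\vartheta$, has the Lagrangian per unit tension
\be
\mathcal L=-\tau r^3\sqrt{r^2n^2h-\frac{(\partial_tu)^2}{h}-e^{16\chi/3}(\partial_t\vartheta)^2}+C,
\label{lag}
\ee
where
\be
\tau=k(T)\,e^{-20\chi/3},\qquad C'=\frac{4q}{f}\,n\,r^4e^{-40\chi/3}.
\label{C}
\ee
The form of $C'$ is Gauss's law. Its normalization expresses the fact that an electric brane feels no force from self-dual branes \cite{TZ}. Let $E$ and $\ell$ be the conserved energy and angular momentum, and let $d\sigma/dt$ be the square root in (\ref{lag}). Solving for the radial velocity as in \cite{KK} gives
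\be
\Big(\frac{du}{d\sigma}\Big)^2=F\equiv\Big(\frac{C+E}{n\tau r^4}\Big)^2-h\Big(1+\frac{\ell^2e^{-16\chi/3}}{\tau^2r^6}\Big).
\label{F}
\ee
The induced string frame metric is $\Omega^2(-d\sigma^2+r^2d\vec x^{\,2})$ with $\Omega=e^{\Phi/4-5\chi/3}$. The cosmic time is therefore $d\eta=\Omega\,d\sigma$, the scale factor is $\alpha=\Omega r$, and
\be
H^2\equiv\frac{8\pi G_N}{3}\rho_{eff}=\Omega^{-2}\Big(1+\frac{\Omega'}{\Omega}\Big)^2F,\qquad
w=-1-\frac13\frac{d\ln H^2}{d\ln\alpha}.
\label{H}
\ee
The expansion accelerates when $w<-1/3$.

Let us first see what happens when the scalars are frozen. For radial motion the near-horizon Friedmann equation of \cite{PZ} is
\be
H^2=\Big(\frac1f+\frac{E}{\alpha^4}\Big)^2-1+\frac{\alpha_0^4}{\alpha^4},\qquad 0<f\le1,
\ee
where $\alpha_0$ is the position of the horizon. It gives
\be
\alpha^3\,\frac{d^2\alpha}{d\eta^2}=(f^{-2}-1)\,\alpha^4-\Big(\frac{2E}{f}+\alpha_0^4\Big)-\frac{3E^2}{\alpha^4}.
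\ee
The right hand side never decreases as $\alpha$ grows. Hence, for any $E$, an expanding brane which has started to accelerate never stops. The exit found in \cite{PZ} belongs to the contracting branch.

To end inflation by restoring conformal invariance, we need the conformal region to lie at large $r$. Near $T=0$ this is impossible with a constant $q\neq1$. Indeed $\partial_\Phi V=0$ requires $T=0$, where $\partial_TV\propto1-q^2$. We therefore let $q$ depend on the radius.

\section{The Type-0 Black Brane with a Shell of D3-Branes}

We distribute $\eps N_c$ electric D3-branes in $u$ with a smooth density $p(u)\ge0$, supported in $|u|\le d$ and normalized to $\int p\,du=1$. The electric flux is then
\be
q(u)=1-\eps\,\theta(u),\qquad\theta(u)=\int_u^\infty p(v)\,dv .
\ee
We take $N_c\to\infty$ at fixed $\eps$, so that the shell is a continuous source and a single brane is a probe.

Free D3-branes would be displaced by the same force that drives the probe. We therefore bind them, in groups of $n_3$, into the rotating spheres of Harmark and Savvidy \cite{HS}, which were adapted to D3-branes by Evans and Petrini \cite{EP}. Regard $S^5$ as the unit sphere in $\mathbb C^3$. Each group is a D5-brane with $n_3$ units of world-volume flux, wrapped on the two-sphere $e^{i\vartheta(t)}\vec e$, where $\vec e$ runs over the real unit vectors. With $u=u(t)$, this is the general homogeneous configuration invariant under the $SO(3)$ which rotates $\vec e$, so the equations for the shape and the gauge field hold by symmetry.

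The velocity is orthogonal to the two-sphere, and the Born-Infeld determinant factorizes. The sphere contributes $4\pi[(\pi\alpha'n_3)^2+L^4e^{\Phi+4\chi}]^{1/2}$. Using $T_3=4\pi^2\alpha'T_5$, the Lagrangian per unit of D3 charge is (\ref{lag}) with $\tau^2$ replaced by $\tau^2(1+b\,e^{\Phi+4\chi})$, where $b=(L^2/\pi\alpha'n_3)^2$. A sphere with angular momentum $j$ per unit charge thus has the effective potential
\be
U_j=n\sqrt h\,r^4M-C,\qquad M^2=\tau^2\big(1+b\,e^{\Phi+4\chi}\big)+y\,e^{-16\chi/3},\qquad y=\frac{j^2}{r^6}.
\label{U}
\ee

As in Einstein's cluster of particles on circular orbits \cite{Einstein}, we average over the $SO(6)$ orientations of the spheres, and choose $j$ at each radius so that they are in equilibrium. The five-sphere has no invariant forms of degree one, two or three. The angular momentum, the angular D3 current, the D5 current and the source of the $B$-field therefore average to zero, and the ansatz (\ref{metric}) is consistent. The reduced action is
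\be
S=-\int du\;n\Big[3(r^4h)'+r^4\Big(\frac12h\Sigma+V+2\eps p\sqrt h\,M\Big)\Big],\qquad
\Sigma=\frac12T'^2+\frac{80}3\chi'^2+\Phi'^2 .
\ee
The coefficient of the last term follows from $nr^4\partial_qV=2C'$, which shows that an element of charge $dq$ has the potential energy $2U_j\,dq$. Varying $h$, $n$ and the scalars we obtain
\begin{align}
\frac{n'}{n}&=\frac{\Sigma}{6}+\frac{\eps pM}{3\sqrt h},\label{eqn}\\
(r^4h)'&=-\frac{r^4}{3}\Big(V+\frac12h\Sigma+2\eps p\sqrt h\,M\Big),\label{eqh}\\
(nr^4hX')'&=nr^4J_X,\qquad J_X=\zeta_X^{-1}\big(V_X+2\eps p\sqrt h\,M_X\big).\label{eqX}
\end{align}
Subscripts on $V$ and $M$ denote partial derivatives at fixed $q$ and $y$. The first two equations imply
\be
(nr^4h)'=4nr^4\Lambda,\quad \Lambda=-\frac{V+\eps p\sqrt h\,M}{12};\qquad
\frac{n'}{n}+\frac{h'}{2h}=-2+\frac{\Sigma}{12}-\frac{V}{6h}.
\label{Lambda}
\ee
With the last relation, the equilibrium condition $U_j'=0$ on the support of $p$ becomes
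\be
M\Big(2+\frac{\Sigma}{12}-\frac{V}{6h}\Big)+M_TT'+M_\chi\chi'+M_\Phi\Phi'-\frac{3y\,e^{-16\chi/3}}{M}-\frac{4q\,e^{-40\chi/3}}{f\sqrt h}=0 .
\label{eqy}
\ee
The remaining Einstein equation follows from these by the Bianchi identity.

In the vacuum, with $h=q=1$ and $b=0$, the left hand side of (\ref{eqy}) is $-y+O(y^2)$. By the implicit function theorem, (\ref{eqy}) therefore determines $y$ near the vacuum as a smooth function of $h$, $q$, $b$, the scalars and their first derivatives. Its expansion is
\be
y=2b+\Pi+\hbox{quadratic terms},\qquad
\Pi=k_1T'+4(1+k_1)T-\frac{20}{3}(\chi'-4\chi)+\frac{16}{3}\eps\theta .
\label{Pi}
\ee
We insert this function in (\ref{eqn})--(\ref{eqX}), and check at the end that $y>0$, so that $j$ is real.

We place the horizon at $u_0=-N$, with $r_0=e^{-N}$, and choose $N$ and the integer $n_3$ so that
\be
\frac2\nu\ln\frac1\eps\le N\le\frac1\eps,\qquad B\eps\le b\le2B\eps ,
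\label{window}
\ee
where the constant $B$ is fixed below. We shall prove the following statement. \emph{For all sufficiently small $\eps$, and all $N$ and $b$ satisfying (\ref{window}), equations (\ref{eqn})--(\ref{eqy}) have a smooth solution which has a regular horizon at $r_0$, has $y>0$ on the shell, and tends to the self-dual $AdS_5\times S^5$ vacuum at infinity.}

A formal expansion in $\eps$ would not be enough, because the interval between the horizon and the shell can have length $1/\eps$ and the dilaton runs along all of it. In what follows, the constants $c$ and those implied by $O(\cdot)$ may depend on $W$, $f$, $k$, $\nu$, $p$ and $B$, but not on $\eps$, $N$ or $u$.

We begin with two linear estimates on $[u_0,\infty)$. Define
\be
h_0=1-\frac{r_0^4}{r^4},\qquad\omega_s(u)=\min(1,e^{-su}),\qquad\|S\|_s=\sup\frac{|S|}{\omega_s},\qquad\gamma=4+\frac\nu2 ,
\ee
so that $4<\gamma<\Delta\le6$. For functions such that $X$, $X'$ and $h_0X''$ are continuous up to $u_0$, put $\|X\|_*=\|X\|_\gamma+\|X'\|_\gamma+\|h_0X''\|_\gamma$. The first estimate concerns the average
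\be
\langle S\rangle(u)=\frac{4}{r^4-r_0^4}\int_{u_0}^ue^{4v}S(v)\,dv,\qquad \|\langle S\rangle\|_4\le c\,\|S\|_\gamma .
\label{av}
\ee
For $u\le0$ it holds because an average is bounded by the supremum, and for $u\ge0$ because $e^{4v}\omega_\gamma$ is integrable. The second estimate is that, for $\mu=m^2$ or $\mu=32$ and continuous $S$, the equation
\be
\D_\mu X\equiv h_0X''+4X'-\mu X=S\quad\hbox{has a unique solution with}\quad\|X\|_*\le c\,\|S\|_\gamma .
\label{lin}
\ee

To prove (\ref{lin}), note that the solutions regular at $u_0$ are those of the Volterra equation $X'=\frac14\langle S+\mu X\rangle$, with $X(u_0)$ arbitrary. The homogeneous solution with $X(u_0)=1$ is increasing, so we can impose $X(u_1)=0$ at any $u_1>u_0$. At a positive maximum of a function, $\D_\mu$ of that function is negative. This remains true at $u_0$, where $h_0X''=0$ and $X'\le0$. Hence the maximum principle applies, and in particular a decaying solution is unique. Now
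\be
\D_\mu1=-\mu,\qquad\D_\mu e^{-\gamma u}\le-\big[\mu-\gamma(\gamma-4)\big]e^{-\gamma u},
\ee
and the bracket is positive. Comparison with multiples of these two functions gives $|X|\le c\|S\|_\gamma\,\omega_\gamma$, independently of $u_0$ and $u_1$. The Volterra equation gives $|X'|\le c\|S\|_\gamma$, and we obtain a solution on the half-line by letting $u_1\to\infty$ along a subsequence. Since $(r^4h_0X')'=r^4(S+\mu X)$ is integrable, $r^4h_0X'$ has a limit at infinity. The limit vanishes because $X=o(r^{-4})$. Integrating from infinity then gives $|X'|\le c\|S\|_\gamma e^{-\gamma u}$ for $u\ge0$. The equation itself bounds $h_0X''$, and (\ref{lin}) follows.

We now write $h=h_0(1+\psi)$ and separate the linear terms in (\ref{eqh}) and (\ref{eqX}). By (\ref{Lambda}) the scalar equations read $hX''+4\Lambda X'=J_X$, and the system becomes
\be
\begin{aligned}
\D_{m^2}T&=\eps(16\theta+4k_1p)+R_T,&\qquad \psi&=\Big\langle\eps\Big(\frac23\theta-\frac16p\Big)+R_\psi\Big\rangle,\\
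\D_{32}\,\chi&=\eps\Big(4\theta-\frac12p\Big)+R_\chi,&\qquad \Phi'&=\frac{1}{4(1+\psi)}\Big\langle J_\Phi-h\Phi'\,\frac{n'}{n}\Big\rangle .
\end{aligned}
\label{system}
\ee
Here $n'/n$ stands for the right hand side of (\ref{eqn}), and $\Phi=-\int_u^\infty\Phi'$. For $X=T,\chi$, the remainder $R_X$ is $-\psi h_0X''+4(1-\Lambda)X'$ plus the nonlinear part of $J_X$. The remainder $R_\psi$ is the nonlinear part of $-1-V/12-h\Sigma/24-\eps p\sqrt hM/6$.

After inverting $\D_\mu$, (\ref{system}) is a fixed point problem for $\Xi=(T,\chi,\psi,\Phi')$. We study it in the ball
\be
\|\Xi\|\equiv\|T\|_*+\|\chi\|_*+\|\psi\|_4+\eps^{-1/2}\|\Phi'\|_4\le K\eps .
\ee
The constant $K$ is chosen so that the explicit sources in (\ref{system}) contribute at most $K\eps/2$. The length of the interval enters only through the bound
\be
\sup|\Phi|\le(N+1)\|\Phi'\|_4\le2\eps^{-1/2}\|\Xi\| ,
\label{Phibound}
\ee
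which also holds for differences.

The functions $V+12$, $V_T$ and $V_\chi$ vanish at $T=\chi=0$, $q=1$ for every $\Phi$. Apart from the term $\Phi'^2=O(\eps^3\omega_8)$, every term of the remainders is therefore a bounded smooth function of the fields times two small factors. The first factor is one of $T$, $\chi$, $T'$, $\chi'$, $h_0T''$, $h_0\chi''$, $\eps\theta$, $\eps p$, and is $O(\eps\omega_\gamma)$. The second is either $\Phi$ or a quantity of order $\eps$. Here we have used that $b=O(\eps)$, and that $1-h_0=O(\eps^4)$ on the shell. On the ball we thus have
\be
\|R\|_\gamma\le c\,\eps\,(\eps+\sup|\Phi|)\le c\,\eps^{3/2},\qquad
\|\delta R\|_\gamma\le c\,(\eps+\sup|\Phi|)\|\delta\Xi\|+c\,\eps\sup|\delta\Phi|\le c\,\eps^{1/2}\|\delta\Xi\| ,
\label{R}
\ee
where $\delta$ denotes the difference between two points of the ball.

In the dilaton equation $J_\Phi=O(T^2+\eps bp)$ and $n'/n=O(\eps\omega_\gamma)$. In the norm $\|\cdot\|_4$, its right hand side is then at most $c\eps^2$ and varies by at most $c\eps\|\delta\Xi\|$. Together with (\ref{av}) and (\ref{lin}), these bounds show that for small $\eps$ the map sends the ball into itself, with Lipschitz constant $O(\eps^{1/2})$. It therefore has a unique fixed point there.

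At the fixed point $\|\Phi'\|_4\le c\eps^2$. Then (\ref{Phibound}) improves to $\Phi=O(\eps)$, and (\ref{R}) improves to $\|R\|_\gamma=O(\eps^2)$. Integrating (\ref{eqn}) with $n(\infty)=1$, and using $N\eps^2\le\eps$, we have altogether
\be
\|T\|_*+\|\chi\|_*=O(\eps),\qquad \psi,\ \Phi,\ n-1=O(\eps\omega_4),\qquad\Phi'=O(\eps^2\omega_4).
\label{bounds}
\ee
In particular $h$ has a simple zero at $u_0$ and is positive beyond it. Near the horizon $p=0$, and $X'$ is the ratio of $\int_{u_0}^unr^4J_X$ to $4\int_{u_0}^unr^4\Lambda$, where the integrands contain no derivatives. If the scalars are of class $C^l$ up to $u_0$, so are $n$ and this ratio, and the scalars are $C^{l+1}$. The solution is therefore smooth at the horizon.

It remains to identify the leading terms and to check the sign of $y$. Let $*$ denote convolution in $u$. With $h_0$ replaced by $1$ and the remainders dropped, the equations for $T$ and $\chi$ are solved by
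\be
T_1=\eps\,p*\mathcal T,\qquad\chi_1=-\frac\eps2\int_u^\infty e^{4(u-v)}\theta(v)\,dv,
\ee
where
\be
\mathcal T(x)=\begin{cases}\displaystyle-\frac{16}{m^2}+\frac{4(4-k_1\nu)}{\nu(\Delta+\nu)}\,e^{\nu x},&x<0,\\[3mm]
\displaystyle-\frac{4(4+k_1\Delta)}{\Delta(\Delta+\nu)}\,e^{-\Delta x},&x>0.\end{cases}
\ee
Indeed $\mathcal T$ is continuous and its derivative jumps by $4k_1$. Also $\chi_1'-4\chi_1=\eps\theta/2$, and applying $d/du+8$ to this relation gives the equation for $\chi$. Below the shell $T_1''\propto\eps r^\nu$ and $\chi_1''\propto\eps r^4$, so restoring $h_0$ changes the sources by $O(\eps r_0^\nu\omega_\gamma)$. By (\ref{window}) and (\ref{lin}),
\be
\|T-T_1\|_*+\|\chi-\chi_1\|_*=O(\eps^2).
\label{approx}
\ee

Evaluated on $T_1$ and $\chi_1$, the quantity $\Pi$ of (\ref{Pi}) is $k_1T_1'+4(1+k_1)T_1+2\eps\theta$. To simplify it we define
\be
\kappa=\frac{16(1+k_1)}{m^2}-\frac12,\qquad
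\beta=\frac{4(4+k_1\Delta)(4-k_1\nu)}{m^2(\Delta+\nu)}=\frac{2\kappa+1-2k_1^2}{\nu+2},
\label{kappa}
\ee
and
\be
\Gamma=p*G,\qquad G(x)=\begin{cases}\kappa-\beta e^{\nu x},&x\le0,\\ \kappa e^{-4x}-\beta e^{-\Delta x},&x\ge0.\end{cases}
\label{G}
\ee
For $x<0$ we find $k_1\mathcal T'+4(1+k_1)\mathcal T+2=-4\kappa+\Delta\beta e^{\nu x}$. For $x>0$ we find $k_1\mathcal T'+4(1+k_1)\mathcal T=-\nu\beta e^{-\Delta x}$. Both expressions equal $-(G'+4G)$, and $G$ is continuous. Hence
\be
\Pi=-\eps\,(\Gamma'+4\Gamma)+O(\eps^2\omega_\gamma).
\label{PiG}
\ee

The function $\Gamma$ does not depend on $B$, so we may choose
\be
2B=1+\sup|\Gamma'+4\Gamma|+\sup|\Gamma''+4\Gamma'| .
\ee
Then (\ref{Pi}) gives $y\ge\eps-O(\eps^2)>0$, which completes the proof. With this choice we also find, by differentiating (\ref{eqy}) at fixed $j$, that $U_j''=r^4[6y+\Pi'+O(\eps^2)]>0$. Each sphere sits at a local minimum of its radial potential.

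\section{Inflation, Exit and Reheating of the Expanding Brane-Universe}

We now send a probe outwards through this background. We first note that $G$ is positive. The first expression for $\beta$ in (\ref{kappa}) shows that $\beta>0$. The second gives
\be
(\nu+2)(\kappa-\beta)=\frac{16(1+k_1)}{\nu+4}-\frac\nu2-1+2k_1^2\ \ge\ \frac23+\frac83k_1+2k_1^2\ \ge\ \frac18
\ee
for $\nu\le2$ and $|k_1|\le1/4$. This is the reason for the lower bound on $L$ in (\ref{range}). It follows that $(\kappa-\beta)\omega_4\le G\le\kappa\,\omega_4$. Since $p$ is smooth and has compact support, $\Gamma$ lies between two positive multiples of $\omega_4$, and its derivatives are $O(\omega_4)$.

Write $C=n\tau r^4(1+z)$, and fix the additive constant in $C$ by $z(u_0)=0$. Equation (\ref{C}) becomes
\be
\frac{(n\tau r^4z)'}{n\tau r^4}=\frac{4q\,e^{-40\chi/3}}{f\tau}-4-\frac{n'}{n}-\frac{\tau'}{\tau}
=-\Pi+\frac\eps3(4\theta-p)+O(\eps^2\omega_\gamma).
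\ee
By (\ref{av}) we have $z=O(\eps\omega_4)$, so the left hand side equals $z'+4z$ up to $O(\eps^2\omega_\gamma)$. Equation (\ref{eqh}) gives
\be
h'+4(h-1)=\frac{2\eps}3(4\theta-p)+O(\eps^2\omega_\gamma).
\ee
Let $F_0=(1+z)^2-h$ be the value of (\ref{F}) for $E=\ell=0$. The terms in $4\theta-p$ cancel in this combination, and with (\ref{PiG}) we obtain
\be
F_0'+4F_0=2\eps\,(\Gamma'+4\Gamma)+O(\eps^2\omega_\gamma),\qquad F_0(u_0)=1.
\label{F0}
\ee
Integrating with the help of (\ref{av}), and restoring $E$ and $\ell$, we have for all $r\ge r_0$
\be
F=2\eps\Gamma+O(\eps^2\omega_4)+\big[1-2\eps\Gamma(u_0)\big]\frac{r_0^4}{r^4}
+\frac{2(1+z)E}{n\tau r^4}+\frac{E^2}{n^2\tau^2r^8}-\frac{h\,\ell^2e^{-16\chi/3}}{\tau^2r^6}.
\label{Ffull}
\ee
By (\ref{F0}), the derivative of the error term is also $O(\eps^2\omega_4)$.

The last four terms are the usual kinds of Mirage matter \cite{KK}, and they redshift away. Consider a probe moving outwards at a radius $r_i<e^{-d}$ where they have become small,
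\be
r_0^4\le\eps^2r_i^4,\qquad|E|\le\eps^2r_i^4,\qquad\ell^2\le\eps^2r_i^6 .
\label{initial}
\ee
No particular value of $E$ or $\ell$ is needed. For example, a radial probe with any $E\ge0$ has $F>0$ from the horizon to infinity, and satisfies (\ref{initial}) from $r_i=\eps^{-1/2}\max(r_0,E^{1/4})$ onwards. We only require this radius to lie inside the shell.

For $r\ge r_i$ the four terms and their derivatives are $O(\eps^2\omega_4)$. Hence $F>0$, and the brane expands for ever. In the same region $\ln\Omega$ and its first two derivatives are $O(\eps\omega_4)$, by (\ref{bounds}) and (\ref{eqX}). Substituting in (\ref{H}) and restoring $L$, we arrive at the Friedmann equation and the equation of state
\be
\boxed{\;H^2=\frac{2\eps}{L^2}\,\Gamma(\ln\alpha)\,\big[1+O(\eps)\big],\qquad
w=-1-\frac{\Gamma'(\ln\alpha)}{3\,\Gamma(\ln\alpha)}+O(\eps).\;}
\label{main}
\ee
The errors are uniform in $N$ and over the whole history $r\ge r_i$.

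Inside the shell, $\Gamma=\kappa-\beta\alpha^\nu\int p(v)e^{-\nu v}dv$. The brane-universe inflates with $w=-1+O(\alpha^\nu)+O(\eps)$, and the Hubble rate has the plateau value
\be
H_{\rm inf}^2=\frac{2\eps\kappa}{L^2}=\frac{\eps}{L^2}\Big[\frac{16(1+k_1)}{8-L^2/\alpha'}-1\Big].
\label{Hinf}
\ee
Since $H_{\rm inf}L\ll1$, the expansion is slow on the scale of the bulk curvature. The number of e-folds is $\ln(1/r_i)+O(1)$. For $r_i=\eps^{-1/2}r_0$ it is
\be
N-\frac12\ln\frac1\eps+O(1),\qquad N\le\frac1\eps ,
\ee
and so it can be made as large as we wish.

Outside the shell, (\ref{F0}) gives $(r^4F_0)'=O(\eps r^{-\nu/2})$. Together with (\ref{Ffull}), this shows that $r^4F$ tends to a positive constant and that its derivative tends to zero. Therefore
\be
w=\frac13+O(\alpha^{-\nu/2})\qquad(\alpha\to\infty).
\ee
The limit $1/3$ is exact, with no correction in $\eps$, and the radiation era never ends. The constant is read off from (\ref{G}) and (\ref{main}):
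\be
\lim_{\alpha\to\infty}\alpha^4H^2=\alpha_*^4\,H_{\rm inf}^2\,\big[1+O(\eps)\big],\qquad\alpha_*^4=\int p(v)\,e^{4v}\,dv .
\label{sumrule}
\ee
This establishes (\ref{summary}) for every profile $p$. The final radiation is what we would obtain by converting the entire inflationary density into radiation at $\alpha=\alpha_*$. Its leading value does not depend on $N$, $E$ or $\ell$. It exceeds the radiation of the bulk black hole, which inflation has diluted, by the factor $2\eps\kappa\,\alpha_*^4e^{4N}$.

We finally examine the transition between the two eras. Put $\hat p(v)=e^{2v}p(v)$ and $A(u)=e^{2u}\Gamma(u)$. Then
\be
1+3w=-\frac{A'}{A}+O(\eps),\qquad A=\hat p*g,\qquad g(x)=e^{2x}G(x)=\kappa e^{-2|x|}-\beta e^{-(\nu+2)|x|}.
\label{A}
\ee
For any profile $A'/A\to\mp2$ as $u\to\pm\infty$, so the transition takes a bounded number of e-folds. For a simple class of profiles we can show that the acceleration changes sign exactly once. Let $\hat p$ be even, non-increasing in $|v|$, and constant for $|v|\le D$, where
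\be
D=\frac12\ln\frac{\kappa}{\kappa-\beta}.
\ee
Because $g$ is even, $A$ is even. Writing $\hat p$ as a superposition of the indicator functions of the intervals $[-s,s]$, we have
\be
A'(u)=\int_D^d\big(-\hat p\,'(s)\big)\big[g(s+u)-g(|s-u|)\big]\,ds .
\label{Aprime}
\ee

Since $(\nu+2)\beta>2\kappa$, the function $g$ rises from $g(0)=\kappa-\beta$ to a maximum at some $x_m>0$, and has negative derivative beyond it. For $x\ge D$ we have $g(x)<\kappa e^{-2D}=g(0)$, and in particular $D>x_m$. Let $u>0$ and $s\ge D$. If $|s-u|\le x_m$, then $g(|s-u|)\ge g(0)>g(s+u)$. If $|s-u|>x_m$, then $g(|s-u|)>g(s+u)$ by monotonicity. Hence $A'(u)<0$ for all $u>0$. Moreover $A''(0)=2\int_D^d(-\hat p\,')g'\,ds<0$.

It follows that $|A'/A|$ is bounded away from zero outside any neighbourhood of $u=0$. Near $u=0$ the estimate in (\ref{A}) can be differentiated once more. Indeed $\Pi'$ is controlled by (\ref{approx}), the other error terms in $F'$ are at least quadratic in quantities whose derivatives are $O(\eps)$ or are bounded through (\ref{initial}), and differentiating (\ref{eqX}) gives $(\ln\Omega)'''=O(\eps)$. For small $\eps$, therefore, $1+3w$ has exactly one zero, at
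\be
\alpha_{\rm end}=1+O(\eps).
\ee
For these profiles $\alpha_*^4=\int\hat p\,e^{2v}dv=\int\hat p\,e^{-2v}dv=1$. The scale $\alpha_*$ in (\ref{sumrule}) is thus the scale factor at the end of inflation, up to $O(\eps)$. As an example, $L^2=2\alpha'$ and $k=1$ give $\nu=2$, $\kappa=5/6$, $\beta=2/3$, $D=\frac12\ln5$ and $H_{\rm inf}^2=5\eps/3L^2$.

The evenness of $A$ also relates the two eras point by point,
\be
w(\alpha)+w(1/\alpha)=-\frac23+O(\eps),
\ee
whenever both arguments lie in the range $r\ge r_i$. This is the conformal time scale factor duality of \cite{SFD}, where it was imposed as a symmetry between an early radiation era and a late de Sitter phase. Here it follows from the field equations, and the two eras occur in the opposite order.

The AdS/CFT correspondence gives a simple interpretation of these results. By (\ref{bounds}) no source is switched on at the boundary. The background describes a state of the conformal $SU(N_c)\times SU(N_c)$ theory of \cite{KT2}, in which one gauge group is partly Higgsed at the scale of the shell. Below that scale the ranks differ, the tachyon has an expectation value, and the probe is repelled. Above it the ranks are equal and the force dies out. The interaction energy of two layers of electric branes at radii $r_1$ and $r_2$ is symmetric in the two radii, and scale invariance makes it homogeneous of degree four. It is therefore $(r_1r_2)^2$ times an even function of $\ln(r_1/r_2)$, which is proportional to the function $g$ found above. This is why the same coefficient $\kappa$ fixes both the vacuum energy before the crossing and the radiation after it.

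\section{Conclusions}

We have shown that the type-0B field equations admit a black brane surrounded by a shell of rotating D3-branes, on which an expanding probe brane inflates, exits from inflation and becomes radiation dominated. The tachyon, the dilaton, the metric and the equilibrium of the shell were solved for together. Inflation can last arbitrarily long as the flux imbalance $\eps$ is reduced, and the entire history is described by (\ref{main}). In contrast with \cite{PZ}, the exit takes place while the universe expands, and $w=1/3$ is the late time limit for an open set of trajectories. The radiation is generated at the exit, with the density (\ref{sumrule}), and is not diluted by the preceding inflation. The result also covers two extensions suggested in \cite{PZ}, namely a non-polynomial tachyon function and a probe with angular momentum.

These are statements about the two-derivative action (\ref{action}) with smeared D-brane sources, in the limit $N_c\to\infty$. The tachyon stays of order $\eps$, so its unknown higher couplings do not affect the leading result. The AdS radius, however, is of the order of the string length. Arguments that the self-dual vacuum survives $\alpha'$ corrections are given in \cite{KT2}, but such corrections may change $\nu$, $\kappa$ and $\beta$. We have not estimated how small $\eps$ must be. We have shown that each sphere is radially stable in the field of the others, but we have not studied collective perturbations of the shell.

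The radiation we obtain is Mirage radiation, whose energy resides in the motion of the brane. Converting it into a thermal bath of particles on the brane requires a further coupling. The open strings stretched between the probe and the spheres become light during the crossing and are a natural candidate. Their production, and the spectrum of perturbations generated on the plateau (\ref{Hinf}), remain to be computed.

\end{document}
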